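\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unbounded potentials without $L^p$ Carleman estimates]{Recovering an unbounded potential in admissible geometries without $L^p$ Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
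Dos Santos Ferreira, Kenig and Salo proved that a complex potential of class $L^{n/2}$ on an admissible manifold of dimension $n \geq 3$ is determined by its Dirichlet-to-Neumann map. Their argument rests on an $L^p$ Carleman estimate, obtained from Sogge's spectral cluster bounds. We give a short proof by Hilbert space methods which needs neither. Adapting an idea of Chen, Jiang, Liu and Tao, we construct complex geometrical optics solutions up to an error of rank $o(\tau^{n-2})$, and we remove the error by an orthogonal projection. The attenuated ray transform is also avoided.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simple proof of a uniqueness theorem for Schr\"odinger operators with unbounded potentials. The subject goes back to Calder\'on \cite{Ca}, who asked whether voltages and currents on the surface of a body determine its conductivity. For anisotropic media in dimensions $n \geq 3$ this is a question about Riemannian metrics. Within one conformal class it reduces to finding the potential $q$ in $-\Delta_g + q$ when $g$ is known. For smooth $q$, that problem was solved in \cite{DKSU} on the following manifolds.

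\begin{definition}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n \geq 3$ with smooth boundary. It is \emph{admissible} if there are a simple manifold $(M_0,g_0)$ of dimension $n-1$ and a smooth function $c > 0$ such that $M \Subset \R \times M_0$ and $g = c(e \oplus g_0)$, with $e$ the Euclidean metric of the line.
\end{definition}

Simplicity means that $M_0$ is compact with strictly convex boundary, and that each exponential map is a diffeomorphism from its maximal domain onto $M_0$. Enlarging $M_0$ slightly if necessary, we may suppose that $M \subset \R \times M_0^{\inte}$.

Let $q \in L^{n/2}(M)$ be such that $0$ is not a Dirichlet eigenvalue of $-\Delta_g + q$. The Dirichlet-to-Neumann map (DN map)
$$
\Lambda_{g,q} : H^{1/2}(\partial M) \to H^{-1/2}(\partial M), \qquad u|_{\partial M} \mapsto \partial_\nu u|_{\partial M},
$$
is then defined through the solutions $u \in H^1(M)$ of $(-\Delta_g+q)u = 0$; see Appendix \ref{app}. We will prove the main theorem of Dos Santos Ferreira, Kenig and Salo \cite[Theorem 1.1]{DKS}.

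\begin{thm} \label{thm_main}
Suppose that $(M,g)$ is admissible and that two complex potentials $q_1, q_2 \in L^{n/2}(M)$ have the same DN map. Then $q_1 = q_2$.
\end{thm}

The Euclidean case is unpublished work of Lavine and Nachman, described in \cite{DKS}. The proof in \cite{DKS} inverts the conjugated Laplacian $\e^{\tau x_1}(-\Delta_g)\e^{-\tau x_1}$ from $L^{\frac{2n}{n+2}}$ to $L^{\frac{2n}{n-2}}$, uniformly in $\tau$. This Carleman estimate is deduced from the spectral cluster bounds of Sogge \cite{So}, and so depends on a parametrix construction and on $L^p$ bounds for oscillatory integrals. A second derivation, from $L^p$ resolvent estimates, is in \cite{DKS2}. The exposition \cite{Ch} and the partial data theorem \cite{Tz} rely on $L^p$ bounds of the same kind. The recent preprints \cite{OAI} and \cite{CJLT1} treat arbitrary geometries, but they assume smooth coefficients.

The purpose of the $L^p$ estimate is to make $\abs{q}^{1/2} G_\tau \abs{q}^{1/2}$ small on $L^2$, where $G_\tau$ is the inverse just mentioned. We neither use nor reprove that estimate. We show only that this operator is small \emph{up to an operator of rank $o(\tau^{n-2})$}, which follows from the triangle inequality for the trace norm. This is enough because there are many approximate solutions. There is one for each point $y$ of the $(n-2)$-dimensional manifold $\partial M_0$, and two of them are almost orthogonal when their points are much more than $1/\tau$ apart. Imposing $o(\tau^{n-2})$ linear conditions therefore hardly changes the family.

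The idea of replacing a contraction estimate by $o(\tau^{n-2})$ linear conditions is due to Chen, Jiang, Liu and Tao \cite{CJLT2}, \cite{CJLT3}, who introduced it for rough conductivities in $\R^n$. Theirs is the closest earlier argument. It averages trace norms over all directions of the linear weight, whereas an admissible manifold in general offers only one direction. Our contribution is a short form of the dimension count for a single weight on a manifold (Proposition \ref{prop_green}), and a projection in $y$ which turns it into solutions of the usual shape (Proposition \ref{prop_cgo}).

Several smaller devices are also borrowed. The operator $G_\tau$ combines the eigenfunction expansion of \cite{KSU} with the shifted Fourier series of H\"ahner \cite{Ha}. Averaging in $\tau$ comes from Haberman and Tataru \cite{HT}, the factorization of $q$ from Lavine and Nachman, and the approximate solutions from \cite{DKSU}. Our induction on moments is a form of the reduction to zero attenuation in \cite{DKLS}. The use of the normal operator to gain regularity follows \cite{DKS}. Apart from textbook analysis, the only result we quote is the classical injectivity of the geodesic ray transform on smooth functions (Proposition \ref{prop_muk}).

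\begin{remark}
The assumption $q_j \in L^{n/2}$ enters the proof only through the compactness of multiplication by $\abs{q_j}^{1/2}$ from $H^1(M)$ to $L^2(M)$. Thus Theorem \ref{thm_main} holds for all potentials with this property. An example outside $L^{n/2}$ is $\mathrm{dist}(x,\Sigma)^{-s}$, where $\Sigma \subset M^{\inte}$ is a smooth closed hypersurface and $2/n \leq s < 1$.
\end{remark}

Section \ref{sec_green} treats the conjugated Laplacian, and Section \ref{sec_cgo} constructs the solutions. Theorem \ref{thm_main} is proved in Section \ref{sec_recovery}, using a lemma on the ray transform whose proof is deferred to Section \ref{sec_ray}. The appendix recalls the definition of the DN map and the standard integral identity.

\section{The conjugated Laplacian} \label{sec_green}

In this section and the next, $g = e \oplus g_0$ and $M \subset Q = (-L,L) \times M_0^{\inte}$. Points are written $x = (x_1,x')$, and for real $\tau$ with $\abs{\tau} \geq 1$ we put
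$$
P_\tau = \e^{\tau x_1}(-\Delta_g)\e^{-\tau x_1} = -(\partial_{x_1} - \tau)^2 - \Delta_{g_0}.
$$
We fix a function $m \in L^n(M)$ with $m \geq 1$. Implicit constants may depend on $m$ but never on $\tau$. For a height $A \geq 1$ we write
$$
m^\sharp = \min(m,A), \qquad m^\flat = m - m^\sharp.
$$
As multiplication operators from $H^1(M)$ to $L^2(M)$, the first of these is compact by Rellich's theorem. The second has norm $\lesssim \norm{m^\flat}_{L^n}$ by the H\"older and Sobolev inequalities. Letting $A \to \infty$, we see that
\begin{equation} \label{compact}
m : H^1(M) \to L^2(M) \quad \text{is compact.}
\end{equation}
From now on we use only \eqref{compact} and its consequence $m \in L^2(M)$. The following result takes the place of the $L^p$ Carleman estimate.

\begin{prop} \label{prop_green}
There are linear operators $G_\tau$ on $mL^2(M)$ such that $G_\tau m : L^2(M) \to H^1(M)$ is bounded for each $\tau$, and
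\begin{equation} \label{inverse}
P_\tau G_\tau m \varphi = m \varphi \ \text{ in } M^{\inte}, \qquad \varphi \in L^2(M).
\end{equation}
Moreover, there is an unbounded set $\mathcal{T} \subset [1,\infty)$ such that for $\abs{\tau} \in \mathcal{T}$ one has $m G_\tau m = S_\tau + F_\tau$ on $L^2(M)$, where
$$
\norm{S_\tau} = o(1), \qquad \rank F_\tau = o(\abs{\tau}^{n-2}) \qquad \text{as } \abs{\tau} \to \infty.
$$
\end{prop}

We first set up the eigenfunction expansion. Let $(\psi_j)$ be a real orthonormal basis of Dirichlet eigenfunctions on $M_0$, with $-\Delta_{g_0}\psi_j = \mu_j^2 \psi_j$ and $\mu_j > 0$. We need only the crude bound
\begin{equation} \label{weyl}
\sum_{\mu_j \leq T} \psi_j(x')^2 \lesssim T^{n-1}, \qquad x' \in M_0, \ T \geq 1.
\end{equation}
To see it, let $u$ be a combination of the $\psi_j$ with $\mu_j \leq T$. Elliptic regularity gives $\norm{u}_{H^{2n}} \lesssim T^{2n}\norm{u}_{L^2}$. By the Gagliardo--Nirenberg inequality with $\vartheta = \frac{n-1}{4n}$,
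$$
\norm{u}_{L^\infty} \lesssim \norm{u}_{H^{2n}}^{\vartheta}\norm{u}_{L^2}^{1-\vartheta} \lesssim T^{\frac{n-1}{2}}\norm{u}_{L^2}.
$$
The choice $u = \sum_{\mu_j \leq T} \psi_j(x')\psi_j$ yields \eqref{weyl}.

For $\alpha = (k,j)$ with $k \in \frac{\pi}{L}(\Z + \frac12)$, let
$$
e_\alpha(x) = (2L)^{-1/2}\e^{ikx_1}\psi_j(x'), \qquad \rho_\alpha = (k^2+\mu_j^2)^{1/2}.
$$
The $e_\alpha$ form an orthonormal basis of $L^2(Q)$. Their gradients are orthogonal and have norms $\rho_\alpha$. Also $P_\tau e_\alpha = p_\tau(\alpha)e_\alpha$, where
$$
p_\tau(\alpha) = \big(k + i(\tau-\mu_j)\big)\big(k + i(\tau+\mu_j)\big).
$$
From this product we read off that $\abs{p_{-\tau}} = \abs{p_\tau}$ and
\begin{align}
\abs{p_\tau(\alpha)} &\geq \abs{\tau} \max\big(\abs{k}, \big\lvert\abs{\tau}-\mu_j\big\rvert\big) \gtrsim \abs{\tau}, \label{low} \\
\abs{p_\tau(\alpha)} &\geq \rho_\alpha^2/4 \qquad \text{if } \rho_\alpha \geq 2\abs{\tau}. \label{high}
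\end{align}

\begin{proof}[Proof of Proposition \ref{prop_green}]
In this proof, norms and inner products of functions are those of $L^2(M)$. Define
\begin{equation} \label{defG}
G_\tau m\varphi = \sum_\alpha \frac{(\varphi, m e_\alpha)}{p_\tau(\alpha)}\, e_\alpha|_M.
\end{equation}
The map $E(c_\alpha) = \sum \rho_\alpha^{-1}c_\alpha e_\alpha|_M$ is bounded from $\ell^2$ to $H^1(M)$, so $B = mE : \ell^2 \to L^2(M)$ is compact by \eqref{compact}. Let $D_\tau$ be multiplication by $\rho_\alpha^2/p_\tau(\alpha)$, which is bounded on $\ell^2$ by \eqref{low} and \eqref{high}. Then \eqref{defG} says that $G_\tau m = E D_\tau B^*$, and this is bounded from $L^2(M)$ to $H^1(M)$. If $\varphi$ is bounded, \eqref{inverse} follows by expanding the zero extension of $m\varphi$ in $L^2(Q)$. The general case follows by density.

Now let $T$ be large and $T \leq \abs{\tau} \leq 2T$. Write $G_\tau = G_\tau' + G_\tau''$, where $G_\tau'$ contains the finitely many terms with $\rho_\alpha \leq 4T$. Splitting $m$ at the height $A = T^{1/4}$, we have
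$$
m G_\tau m = m G_\tau'' m + m^\sharp G_\tau' m^\sharp + K_\tau, \qquad K_\tau = m^\flat G_\tau' m + m^\sharp G_\tau' m^\flat.
$$
Let $\chi_T$ be the projection of $\ell^2$ onto the indices with $\rho_\alpha > 4T$. By \eqref{high} and \eqref{low},
$$
\norm{m G_\tau'' m} \leq 4\norm{\chi_T B^*}^2, \qquad \norm{m^\sharp G_\tau' m^\sharp} \lesssim A^2/T = T^{-1/2}.
$$
Both bounds tend to zero as $T \to \infty$, the first because $B^*$ is compact.

The operator $K_\tau$ is a finite sum of operators of rank one. Hence the trace norms of $K_\tau$ and $K_{-\tau}$ are at most
$$
\kappa(\tau) = 2\sum_{\rho_\alpha \leq 4T} \frac{\norm{m^\flat e_\alpha}\,\norm{m e_\alpha}}{\abs{p_\tau(\alpha)}}.
$$
We average this quantity in $\tau$. By \eqref{low},
$$
\frac1T\int_T^{2T} \frac{\dd\tau}{\abs{p_\tau(\alpha)}} \leq \frac{1}{T^2}\int_T^{2T}\frac{\dd\tau}{\abs{k}^{1/2}\abs{\tau-\mu_j}^{1/2}} \lesssim T^{-3/2}\abs{k}^{-1/2}.
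$$
For fixed $k$, the Cauchy--Schwarz inequality and \eqref{weyl} give
$$
\sum_{\mu_j \leq 4T}\norm{m^\flat e_\alpha}\,\norm{m e_\alpha} \lesssim T^{n-1}\norm{m^\flat}\,\norm{m}.
$$
Since $\sum_{\abs{k} \leq 4T}\abs{k}^{-1/2} \lesssim T^{1/2}$, it follows that
$$
\frac1T\int_T^{2T}\kappa(\tau)\,\dd\tau \lesssim \eps^2\, T^{n-2}, \qquad \text{where } \eps = \big(\norm{m^\flat} + T^{-1}\big)^{1/2}.
$$
Here $\eps \to 0$ as $T \to \infty$, because $m \in L^2(M)$.

Choose $\tau_T \in [T,2T]$ with $\kappa(\tau_T) \lesssim \eps^2T^{n-2}$. For $\tau = \pm\tau_T$, only $O(\eps T^{n-2})$ singular values of $K_\tau$ can exceed $\eps$. Let $F_\tau$ be the corresponding part of the singular value decomposition of $K_\tau$. Then $\norm{K_\tau - F_\tau} \leq \eps$, so $S_\tau = mG_\tau m - F_\tau$ has norm $o(1)$. We take for $\mathcal{T}$ the set of the $\tau_T$, with $T$ running over the powers of $4$.
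\end{proof}

\section{Complex geometrical optics} \label{sec_cgo}

Let $Y = \partial M_0$, a closed manifold of dimension $n-2$. Since $M_0$ is simple, each $y \in Y$ is the center of polar coordinates $x' = \exp_y(r\theta)$ on $M_0^{\inte}$. In these coordinates $\dd V_{g_0} = J\,\dd r\,\dd\theta$, and $r$, $\theta$ and $J > 0$ are smooth functions of $(x',y) \in M_0^{\inte} \times Y$. Fix an integer $l \geq 0$ and a smooth function $b(y,\theta)$ on the unit sphere bundle of $M_0$ over $Y$. Set
\begin{equation} \label{defv}
a(x,y) = J^{-1/2}(x_1+ir)^l\, b(y,\theta), \qquad v(x,y) = \e^{-i\tau r}a(x,y).
\end{equation}
For fixed $y$, the phase $\Phi = x_1+ir$ satisfies $\langle \dd\Phi,\dd\Phi\rangle = 0$ and $\Delta_g\Phi = i\partial_r J/J$, the inner product being complex bilinear. Thus
$$
2\langle \dd\Phi,\dd a\rangle + (\Delta_g\Phi)a = 2J^{-1/2}(\partial_{x_1}+i\partial_r)(J^{1/2}a) = 0.
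$$
The terms of order $\tau^2$ and $\tau$ in $\e^{\tau\Phi}\Delta_g(\e^{-\tau\Phi}a)$ therefore vanish, and
\begin{equation} \label{wkb}
P_\tau v = -\e^{-i\tau r}\Delta_g a.
\end{equation}
We will correct these approximate solutions for all $y$ at once. The next lemma expresses their almost orthogonality. It is an instance of H\"ormander's $L^2$ bound \cite{Ho}, and we include the usual proof.

\begin{lemma} \label{lemma_orth}
For all $h \in L^2(Y)$,
$$
\Big\lVert \int_Y v(\,\cdot\,,y)h(y)\,\dd y \Big\rVert_{L^2(M)}^2 \lesssim \abs{\tau}^{2-n}\norm{h}_{L^2(Y)}^2.
$$
\end{lemma}

\begin{proof}
Take $\zeta \in C_0^\infty(Q)$ with $\zeta \geq 0$ and $\zeta = 1$ on $M$. The left hand side is at most $\iint H(y,z)h(y)\overline{h(z)}\,\dd y\,\dd z$, where
$$
H(y,z) = \int_Q \e^{-i\tau(r(x',y)-r(x',z))}\,a(x,y)\overline{a(x,z)}\,\zeta(x)\,\dd V_g(x).
$$
The geodesic issuing from $x'$ in the direction $-\nabla_{x'} r(x',y)$ leaves $M_0$ at $y$. By strict convexity, geodesics from interior points meet $Y$ transversally, so the exit point depends smoothly on the initial point and direction. Writing $\delta$ for the distance from $y$ to $z$ in $Y$, we obtain
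$$
\delta \lesssim \abs{\nabla_{x'} r(x',y) - \nabla_{x'} r(x',z)} \qquad \text{on } \supp\zeta.
$$
Hence, on $\supp\zeta$ and uniformly in $y \neq z$, the function $(r(\,\cdot\,,y)-r(\,\cdot\,,z))/\delta$ has gradient bounded below. All its derivatives are bounded above, since $r$ is smooth. Integrating by parts $n-1$ times gives $\abs{H(y,z)} \lesssim (1+\abs{\tau}\delta)^{1-n}$. As $\dim Y = n-2$, the integral of this bound in $y$ or in $z$ is $O(\abs{\tau}^{2-n})$. Schur's test finishes the proof.
\end{proof}

\begin{prop} \label{prop_cgo}
Let $q$ be a measurable function with $\abs{q} \leq m^2$, and let $v$ be given by \eqref{defv}. For large $\abs{\tau} \in \mathcal{T}$ there is $R \in L^2(Y;H^1(M))$ such that
$$
u = \e^{-\tau x_1}\big(v(\,\cdot\,,y) + R(\,\cdot\,,y)\big) \in H^1(M)
$$
solves $(-\Delta_g+q)u = 0$ for almost every $y \in Y$, and
$$
\norm{mR}_{L^2(M\times Y)} \to 0 \qquad \text{as } \abs{\tau} \to \infty.
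$$
\end{prop}

\begin{proof}
The operators of Proposition \ref{prop_green} will act in the variable $x$, with $y$ as a parameter. Put $\sigma = q/m^2$ and $f = -m^{-1}(P_\tau+q)v$. Then $\abs{\sigma} \leq 1$, and $\abs{f} \lesssim m$ by \eqref{wkb}. Once $\norm{S_\tau} \leq 1/2$ we may define
$$
\varphi = (\id+\sigma S_\tau)^{-1}f, \qquad w = G_\tau m\varphi \in L^2(Y;H^1(M)).
$$
We have $\norm{\varphi}_{L^2(M\times Y)} \lesssim 1$ and $mw = S_\tau\varphi + F_\tau\varphi$. By \eqref{inverse},
\begin{equation} \label{error}
(P_\tau+q)(v+w) = -mf + m\varphi + m\sigma(S_\tau\varphi+F_\tau\varphi) = m\sigma F_\tau\varphi.
\end{equation}

Let $N = \rank F_\tau$. Expanding in an orthonormal basis $\omega_1,\dots,\omega_N$ of the range of $F_\tau$, we can write
$$
F_\tau\varphi(x,y) = \sum_{s=1}^N \omega_s(x)c_s(y), \qquad c_s \in L^2(Y).
$$
Let $\Pi$ be the orthogonal projection of $L^2(Y)$ onto the span of the $c_s$, so that $(\id-\Pi)F_\tau\varphi = 0$. Since $\Pi$ acts in $y$ only, it commutes with multiplication by functions of $x$ and with the bounded operator $P_\tau+q : H^1(M) \to H^{-1}(M)$. Applying $\id-\Pi$ to \eqref{error} therefore gives
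$$
(P_\tau+q)(\id-\Pi)(v+w) = 0.
$$
So $R = (\id-\Pi)w - \Pi v$ produces exact solutions, and
$$
mR = (\id-\Pi)S_\tau\varphi - m\Pi v.
$$

The first term tends to zero in $L^2(M\times Y)$ because $\norm{S_\tau} \to 0$. For the second, let $(h_s)$ be an orthonormal basis of the range of $\Pi$. It has at most $N$ elements, so Lemma \ref{lemma_orth} gives
$$
\norm{\Pi v}_{L^2(M\times Y)}^2 = \sum_s \Big\lVert \int_Y v(\,\cdot\,,y)\overline{h_s(y)}\,\dd y\Big\rVert_{L^2(M)}^2 \lesssim N\abs{\tau}^{2-n} \to 0.
$$
In addition, $\norm{\Pi v(x,\,\cdot\,)}_{L^2(Y)} \leq \norm{v(x,\,\cdot\,)}_{L^2(Y)} \leq C$ for every $x \in M$. Splitting $m$ at a fixed height $A$, we get
$$
\norm{m\Pi v}_{L^2(M\times Y)} \leq A\norm{\Pi v}_{L^2(M\times Y)} + C\norm{m^\flat}_{L^2(M)}.
$$
It remains to let first $\abs{\tau} \to \infty$ and then $A \to \infty$.
\end{proof}

\section{Recovering the potential} \label{sec_recovery}

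Let $\Gamma$ be the set of pairs $(y,\theta)$ with $y \in Y$ and $\theta$ a strictly inward unit vector at $y$. The geodesic ray transform of a function $f$ on $M_0$ is
$$
If(y,\theta) = \int_0^{\ell(y,\theta)} f(\exp_y(r\theta))\,\dd r, \qquad (y,\theta) \in \Gamma,
$$
where $\ell(y,\theta)$ is the exit time. If $f \in L^1(M_0)$ has compact support in $M_0^{\inte}$, then $J^{-1}$ is bounded on $\supp f \times Y$. Fubini's theorem then shows that $If$ is well defined in $L^1(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lemma_identity}, all solutions $u_j \in H^1(M)$ of $(-\Delta_g+q_j)u_j = 0$ satisfy
\begin{equation} \label{identity}
\int_M (q_1-q_2)u_1u_2\,\dd V_g = 0.
\end{equation}
This is the only information about $q_1$ and $q_2$ that we take from the DN maps.

We first remove the conformal factor. If $\tilde g = e\oplus g_0$ and $\beta = c^{\frac{n-2}{4}}$, then
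$$
c^{\frac{n+2}{4}}(-\Delta_g+q_j)(\beta^{-1}u) = (-\Delta_{\tilde g}+\tilde q_j)u, \qquad \tilde q_j = cq_j + \beta^{-1}\Delta_{\tilde g}\beta.
$$
Since $(q_1-q_2)\beta^{-2}\,\dd V_g = (\tilde q_1-\tilde q_2)\,\dd V_{\tilde g}$, the identity \eqref{identity} also holds for $\tilde g$, $\tilde q_1$ and $\tilde q_2$. We may therefore assume that $c = 1$.

Let $m = (1+\abs{q_1}+\abs{q_2})^{1/2}$, and let $q = q_1-q_2$, extended by zero to $\R\times M_0$. For large $\tau \in \mathcal{T}$ we apply Proposition \ref{prop_cgo} to $q_1$ with the parameter $\tau$, and to $q_2$ with the parameter $-\tau$. For almost every $y$ this gives solutions
\begin{align*}
u_1 &= \e^{-\tau x_1}(v_1+R_1), & v_1 &= \e^{-i\tau r}J^{-1/2}(x_1+ir)^l\,b(y,\theta), \\
u_2 &= \e^{\tau x_1}(v_2+R_2), & v_2 &= \e^{i\tau r}J^{-1/2}.
\end{align*}
Substitute them in \eqref{identity} and integrate over $Y$. As $\abs{q} \leq m^2$, we find
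\begin{multline*}
\Big\lvert\int_Y\int_M q\,v_1v_2\,\dd V_g\,\dd y\Big\rvert \\
\leq \norm{mv_1}\,\norm{mR_2} + \norm{mR_1}\,\norm{mv_2} + \norm{mR_1}\,\norm{mR_2},
\end{multline*}
with norms in $L^2(M\times Y)$. The right hand side tends to zero. The left hand side does not depend on $\tau$, so it vanishes. Now $\dd V_g = J\,\dd x_1\,\dd r\,\dd\theta$ and $b$ is arbitrary. Hence for every $l \geq 0$ and almost every $(y,\theta) \in \Gamma$,
\begin{equation} \label{moments}
\int_0^{\ell(y,\theta)}\int_{\R} q(x_1,\exp_y(r\theta))\,(x_1+ir)^l\,\dd x_1\,\dd r = 0.
\end{equation}

Consider the moments $f_l(x') = \int_\R x_1^l\,q(x_1,x')\,\dd x_1$. They are integrable and compactly supported in $M_0^{\inte}$. Suppose that $f_s = 0$ for all $s < l$, which is no condition when $l = 0$. Expanding $(x_1+ir)^l$ reduces \eqref{moments} to $If_l = 0$, and Lemma \ref{lemma_ray} below gives $f_l = 0$. By induction all the moments vanish. For almost every $x'$, the compactly supported integrable function $q(\,\cdot\,,x')$ thus annihilates all polynomials. The Weierstrass theorem shows that $q = 0$.
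\end{proof}

\section{Geodesic ray transform} \label{sec_ray}

We still have to justify the injectivity used in the last step.

\begin{lemma} \label{lemma_ray}
Let $f \in L^1(M_0)$ have compact support in $M_0^{\inte}$. If $If = 0$ almost everywhere on $\Gamma$, then $f = 0$.
\end{lemma}

For smooth functions this is classical. It is due to Mukhometov \cite{Mu} for surfaces; for arbitrary dimension see \cite{Sh} or \cite[Chapter 4]{PSU}.

\begin{prop} \label{prop_muk}
On a simple manifold of dimension at least two, a smooth function vanishes if its integral over every geodesic joining two boundary points is zero.
\end{prop}

To pass to integrable functions we use the ellipticity of the normal operator \cite[Lemma 3.1]{PU}. Without attenuation its proof takes a few lines, which we include.

\begin{proof}[Proof of Lemma \ref{lemma_ray}]
Here $x$ and $z$ denote points of $M_0^{\inte}$. Define
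$$
\mathcal{N}f(x) = \int_{\exp_x^{-1}(M_0)} \frac{f(\exp_x\eta)}{\abs{\eta}^{n-2}}\,\dd\eta = \int_{M_0} \frac{W(x,z)}{\abs{\exp_x^{-1}z}^{n-2}}\,f(z)\,\dd V_{g_0}(z),
$$
where $W$ is the Jacobian of $\exp_x^{-1}$, a smooth positive function. Since $\dim M_0 = n-1$, the singularity of the kernel is integrable, and the integrals converge absolutely for almost every $x$.

The geodesic flow maps $\{(y,\theta,r) : (y,\theta) \in \Gamma,\ 0<r<\ell(y,\theta)\}$ diffeomorphically onto the unit sphere bundle of $M_0^{\inte}$. So for almost every point of that bundle, $f$ integrates to zero over the maximal geodesic through it. In polar coordinates on $T_xM_0$, the integral of these geodesic integrals over all unit vectors at $x$ equals $2\mathcal{N}f(x)$. Therefore $\mathcal{N}f = 0$.

The kernel of $\mathcal{N}$ is smooth off the diagonal. Near the diagonal, in local coordinates and an orthonormal frame, $\exp_x^{-1}z = U(x,z)(z-x)$ with $U$ a smooth invertible matrix. The Fourier transform of $\abs{\eta}^{2-n}$ on $\R^{n-1}$ is a positive multiple of $\abs{\xi}^{-1}$, so the kernel equals
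$$
\frac{c_n\,W(x,z)}{\abs{\det U(x,z)}}\int_{\R^{n-1}} \frac{\e^{i(x-z)\cdot\xi}}{\abs{(U(x,z)^{t})^{-1}\xi}}\,\dd\xi, \qquad c_n > 0.
$$
Bounded $\xi$ contribute a smooth function. Thus $\mathcal{N}$ is an elliptic pseudodifferential operator of order $-1$ on $M_0^{\inte}$. From $\mathcal{N}f = 0$ we conclude that $f \in C_0^\infty(M_0^{\inte})$. Then $If$ is continuous, so it vanishes on all of $\Gamma$, and Proposition \ref{prop_muk} gives $f = 0$.
\end{proof}

\appendix

\section{Wellposedness and the integral identity} \label{app}

Let $q \in L^{n/2}(M)$. By the argument for \eqref{compact} and duality, multiplication by $q$ is compact from $H^1(M)$ to its dual. Hence $-\Delta_g+q : H^1_0(M) \to H^{-1}(M)$ is Fredholm of index zero. If $0$ is not a Dirichlet eigenvalue, each $f \in H^{1/2}(\partial M)$ is therefore the trace of exactly one solution $u \in H^1(M)$ of $(-\Delta_g+q)u = 0$. The DN map is defined by the bilinear formula
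\begin{equation} \label{dn}
\langle\Lambda_{g,q}f,h\rangle = \int_M \big(\langle\dd u,\dd w\rangle + quw\big)\,\dd V_g,
\end{equation}
where $w \in H^1(M)$ is any function with trace $h$. Taking $w$ to be a solution shows that this expression is symmetric in $f$ and $h$.

\begin{lemma} \label{lemma_identity}
Suppose that $\Lambda_{g,q_1} = \Lambda_{g,q_2}$. Then \eqref{identity} holds whenever $u_j \in H^1(M)$ and $(-\Delta_g+q_j)u_j = 0$ for $j = 1,2$.
\end{lemma}

\begin{proof}
Let $h_j$ be the trace of $u_j$. By \eqref{dn}, the integral in \eqref{identity} equals $\langle\Lambda_{g,q_1}h_1,h_2\rangle - \langle\Lambda_{g,q_2}h_2,h_1\rangle$. This is zero by symmetry.
\end{proof}

\end{document}
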